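# Spin-polarized tunneling through a ferromagnetic film of arbitrary thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin polarization $P$ of the current tunneling through a ferromagnetic semiconductor film is studied in the *s-f* model with classical localized spins. Neither the coherent potential approximation (CPA) nor the molecular field approximation is used. We prove that at low temperature $1-P=[1+o(1)](1-P^0+AT)$, uniformly in the number of layers. Here $P^0$ is the polarization of the perfectly ordered film, and $A>0$ is an explicit Brillouin-zone integral that includes the correlation of the $f$-spins. Thickening the barrier therefore stops improving the filter after a number of layers of order $\ln(1/T)$. For leads with all channels open, we also prove a thickness-independent bound on $P$ at every temperature.

*Keywords*: Spin filter; Tunnel current; Spin correlations; *s-f* model

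## I. Introduction

A ferromagnetic insulator between nonmagnetic electrodes presents different barriers to the two spin directions, and so polarizes the tunnel current. If the barrier is perfectly ordered, the minority fraction falls exponentially with its thickness. A basic question is how much of this gain survives when the localized moments fluctuate.

The europium chalcogenides are the standard materials for this effect. It was seen in EuS junctions by Esaki *et al.* [1], and Moodera *et al.* [2] measured large polarizations with EuS and EuSe barriers. In field emission from EuS on tungsten, Kisker *et al.* [3] found that the polarization follows that of the $4f$ spins, although a rigidly split band would give 100%.

Edwards [4] gave a simple theory in which the polarization is roughly proportional to the magnetization. Takahashi [5] treated the bulk problem in the CPA. Saffarzadeh [6] applied the CPA to a monolayer between two leads, and later to a double barrier [7]. In Ref. [6] the spins are classical and independent, and $P$ is estimated from the density of states. The remaining disagreement with experiment is attributed there to the neglect of $f$-spin correlations and to the use of a single layer. Currents have also been calculated with mean-field barriers [8], with an approximate many-body self-energy [9], and from the band structure of ordered EuO [10]. Metzke and Nolting [11] solved a film model with quantum spins exactly, at zero temperature. For scalar disorder, sub-barrier decay has been analyzed in Refs. [12,13]. We know of no result that controls the polarization of an arbitrarily thick film at nonzero temperature.

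The aim of this paper is to give such a result. We keep the lattice, the leads and the classical spins of Ref. [6], and add a barrier potential. We then calculate the polarization of the current itself, for any number of layers and with the full Heisenberg distribution of the spins. The main difficulty is uniformity in the thickness $N$. When $NT$ is large the electron scatters many times, and expanding its wave function around that of the ordered film is not justified.

## II. Model and formalism

The film consists of the simple cubic sites $x=({\bf r},n)$ with $1\le n\le N$, where $\bf r$ lies in a periodic $L\times L$ square and $L\ge3$. Each site carries a static classical spin $S{\bf s}_x$ with $|{\bf s}_x|=1$. The Hamiltonian is $H=H_s+H_{sf}+H_f$, with

$$H_s=-t\sum_{\langle xy\rangle}(c_x^\dagger c_y+{\rm h.c.})+U\sum_{x\in{\rm film}}c_x^\dagger c_x,\qquad H_{sf}=-\Delta\sum_{x\in{\rm film}}c_x^\dagger\,\boldsymbol\sigma\!\cdot{\bf s}_x\,c_x, \tag{1}$$

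$$H_f=K\sum_{\langle xy\rangle\subset{\rm film}}(1-{\bf s}_x\!\cdot{\bf s}_y)+b\sum_{x\in{\rm film}}u_x,\qquad u_x=1-s_x^z. \tag{2}$$

Here $\boldsymbol\sigma$ are the Pauli matrices, $t>0$, $\Delta=IS>0$, $K\ge0$, and $b>0$ is the Zeeman energy. We put $k_B=1$ and measure energies in a fixed unit. Brackets $\langle\cdot\rangle$ denote the average with weight $e^{-H_f/T}$. Independent spins in a molecular field are the special case $K=0$.

At electron energy $E$, each lead adds a self-energy $\Sigma(k)$ to the adjacent layer, where $k=(k_x,k_y)$. Let $\Gamma=-2\,{\rm Im}\,\Sigma$. We assume that $\Sigma$ is continuous and that

$${\rm Re}\,\Sigma\ge-t,\qquad\Gamma\ge0,\qquad\Gamma(0)>0,\qquad\gamma\equiv U-\Delta-6t-E>0. \tag{3}$$

The last condition says that $E$ lies below the conduction band of the film. The leads of Ref. [6] have $\Sigma=-te^{ik_\perp}$, where $-2t\cos k_\perp=E+2t(\cos k_x+\cos k_y)$. They satisfy the other conditions for $-6t<E<-2t$.

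Let $\mathcal A$ be the one-electron Hamiltonian of the film, including both self-energies, minus $E$. Its Hermitian part satisfies ${\rm Re}\,\mathcal A\ge\gamma$ for every spin configuration. Hence $R=\mathcal A^{-1}$ exists and $\|R\|_{\rm op}\le1/\gamma$. The wave in layer $n$ produced by an unpolarized source on the left is the matrix $\Psi_n=R_{n1}\Gamma^{1/2}$, whose columns label the incoming channels.

We write $|Z|$ for the Hilbert–Schmidt norm, $\|Z\|=\langle|Z|^2\rangle^{1/2}$, and $a_n=\|\Psi_n\|$. A superscript $\sigma$ selects the rows with spin $\sigma$. The Landauer formula [14] gives the transmission into spin $\sigma$ and the polarization:

$$\mathcal T_\sigma=\|\Gamma^{1/2}\Psi_N^\sigma\|^2,\qquad P=\frac{\mathcal T_\uparrow-\mathcal T_\downarrow}{\mathcal T_\uparrow+\mathcal T_\downarrow}. \tag{4}$$

This differs from the polarization of the density of states. For example, an ordered monolayer with $U=0$ between the leads of Ref. [6] transmits both spins with the same probability $\Gamma^2/(\Gamma^2+\Delta^2)$. This is why we include the barrier $U$.

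The ordered film, with all ${\bf s}_x=\hat z$, has polarization $P^0$. Its decay factors $\mu_\sigma(k)\in(0,1)$, with $\sigma=\pm1$ for $\uparrow,\downarrow$, are defined by

$$t(\mu_\sigma+\mu_\sigma^{-1})=U-E-\sigma\Delta-2t(\cos k_x+\cos k_y). \tag{5}$$

Their unique maximum is $\mu\equiv\mu_\uparrow(0)$. We set $\theta=\mu_\downarrow(0)/\mu<1$, and let $M$ denote multiplication by $\mu_\sigma(k)$. Spin disorder adds to $\mathcal A$ the on-site term

$$W_x=\Delta\,\boldsymbol\sigma\cdot(\hat z-{\bf s}_x)=\Delta\begin{pmatrix}u_x&-s_x^-\\-s_x^+&-u_x\end{pmatrix},\qquad s^\pm=s^1\pm is^2. \tag{6}$$

Below, $C$ and $c$ are positive constants independent of $N$, $L$, $T$ and the spin configuration. The notation $X\asymp Y$ means $cY\le X\le CY$. Distances are counted in lattice steps.

We first bound the propagation for an arbitrary configuration.

**Lemma 1.** *For the film, and for the restriction of $\mathcal A$ to any set of consecutive layers, $\|R_{nn'}\|_{\rm op}\le C\mu^{|n-n'|}$. Moreover $a_{n+i}\le C\mu^ia_n$ for $i\ge0$, and $a_n\le Ca_{n+1}$.*

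*Proof.* Let $B_n$ be the $(n,n)$ block of the inverse of $\mathcal A$ restricted to layers $\ge n$. Then

$$B_n^{-1}=\mathcal A_{nn}-t^2B_{n+1},\qquad R_{nn'}=tB_nR_{n-1,n'}\quad(n>n').$$

Taking Hermitian parts gives $t\|B_n\|_{\rm op}\le p_{N+1-n}$ for $n\ge2$, where $p_0=1$ and $p_{i+1}=(\mu+\mu^{-1}-p_i)^{-1}$. We have $\mu\le p_i\le1$ and $p_{i+1}-\mu=\mu p_{i+1}(p_i-\mu)$. Therefore $\prod_i(p_i/\mu)$ converges, which proves the decay bounds. The case $n<n'$ is the mirror image, and the same recursion applies to restrictions. The last claim follows because $B_{n+1}^{-1}$ is bounded. ∎

In ordered layers each $(k,\sigma)$ is a scalar problem, and Lemma 1 holds with $\mu_\sigma(k)$ in place of $\mu$. The numbers $\beta_n=tB_n$ satisfy $c\le|\beta_n|\le1$ and $\beta_n-\mu_\sigma=\mu_\sigma\beta_n(\beta_{n+1}-\mu_\sigma)$, starting from $\beta_{N+1}=-\Sigma/t$. Thus

$$|\beta_n-\mu_\sigma|\le C\mu^{N-n},\qquad|\beta_N\cdots\beta_{N-i+1}|\asymp\mu_\sigma^i. \tag{7}$$

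In particular, the ordered film has $|R_{N1}|\asymp\mu_\sigma(k)^N$ in each mode. For the mode $(0,\uparrow)$, the ratio of the wave in layer $N-i$ to that in layer $N$ is

$$f_i=\alpha_1\mu^{-i}+\alpha_2\mu^i,\qquad\alpha_1=\frac{1+\mu\Sigma(0)/t}{1-\mu^2},\qquad\alpha_2=1-\alpha_1. \tag{8}$$

Let $R^0$ be the resolvent of the last $w$ layers when they are ordered. The mirror recursion gives, for fixed $i$ and uniformly in $k$,

$$R^0_\sigma(k;N,N-i)\longrightarrow\frac{\mu_\sigma(k)^{i+1}}{t+\mu_\sigma(k)\Sigma(k)}\qquad(w\to\infty). \tag{9}$$

We shall also use a count of modes near $k=0$. For every $L$ and $j\ge1$, at least a fraction $c/j$ of the allowed $k$ satisfy both $\mu_\sigma(k)^j\ge c\mu_\sigma(0)^j$ and $\Gamma(k)\ge c$. One consequence is

$$c\,\theta^{2N}/N\le1-P^0\le CN\theta^{2N}. \tag{10}$$

We turn to the spins. Except in Lemma 5 and Theorem 2, $T$ is taken sufficiently small. We set

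$$\ell=\lceil\ln^2(1/T)\rceil,\qquad\rho=\ell^3,\qquad\varepsilon=\rho\sqrt T. \tag{11}$$

**Lemma 2.** *Fix arbitrarily any collection of spins at distance greater than $\ell$ from $x$. For $\tau\ge0$, the conditional probability that $u_x>CT(1+\tau)$ is at most $2e^{-\tau}$. In particular, the conditional means of $u_x$ and $u_x^2$ are $O(T)$ and $O(T^2)$.*

*Proof.* Let $\Lambda_j$ be the set of film sites within distance $j$ of $x$, and put $Y_j=\sum_{y\in\Lambda_j}u_y$. Since $1-{\bf s}\cdot{\bf s}'\le2u+2u'$, the part $H_j$ of $H_f$ that involves $\Lambda_j$ obeys

$$bY_j\le H_j\le(b+12K)Y_j+12K(Y_{j+1}-Y_j).$$

Under the uniform measure on the sphere, $u$ is uniform on $[0,2]$. Fix the spins outside $\Lambda_j$. Restricting the integration to $u_y\le T$ shows that the partition function of $\Lambda_j$ is at least

$$(cT)^{|\Lambda_j|}e^{-12K(Y_{j+1}-Y_j)/T}.$$

The integral of $e^{(bY_j/2-H_j)/T}$ is at most $(T/b)^{|\Lambda_j|}$. Hence the conditional mean of $\exp\{[bY_j/2-12K(Y_{j+1}-Y_j)]/T\}$ is at most $e^{C|\Lambda_j|}$.

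By Markov's inequality, except with probability at most $\sum_{j\ge0}e^{-j-\tau}<2e^{-\tau}$, we have for all $j\le\ell$

$$Y_j\le qY_{j+1}+CT(|\Lambda_j|+j+\tau),\qquad q=\frac{12K}{12K+b/2}<1.$$

Iteration gives $u_x=Y_0\le C\ell^3q^{\ell+1}+CT(1+\tau)$. The first term is smaller than $T$. ∎

Let $\mathcal L$ be the nonnegative graph Laplacian of the half-space $i=N-n\ge0$, and let $D=(b+K\mathcal L)^{-1}$. The method of images gives

$$D(k;i,i')=\frac{1-\zeta}{\omega(1+\zeta)}\left(\zeta^{|i-i'|}+\zeta^{i+i'+1}\right), \tag{12}$$

where

$$\omega=b+2K(2-\cos k_x-\cos k_y),\qquad K(1-\zeta)^2=\omega\zeta,\quad0\le\zeta<1. \tag{13}$$

**Lemma 3.** *Let $T\to0$ and $N,L\to\infty$, with $x,y$ at fixed depths from the exit surface and at fixed separation. Then $\langle s_x^-s_y^+\rangle/T\to2D(x,y)$. The same limit holds, uniformly, if the spins in layers $n\le N-3\ell$ are fixed arbitrarily.*

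*Proof.* We use a local Ward identity [15]. Integrate by parts with respect to a rotation of ${\bf s}_x$ in the $(\alpha,z)$ plane. For $\alpha,\alpha'\in\{1,2\}$ this gives

$$T\delta_{xy}\delta_{\alpha\alpha'}\langle s_x^z\rangle=\Big\langle s_y^{\alpha'}\Big[bs_x^\alpha+K\sum_{x'\sim x}(s_x^\alpha s_{x'}^z-s_x^zs_{x'}^\alpha)\Big]\Big\rangle.$$

By Lemma 2 and $|s^\pm|^2\le2u$, replacing each $s^z$ by 1 costs $O(T^2)$. For the same reason, the functions $\langle s_x^\alpha s_y^{\alpha'}\rangle/T$ are bounded. Every pointwise subsequential limit $g$, for any choice of the fixed spins, is therefore a bounded solution of $(b+K\mathcal L)g=\delta_{xy}\delta_{\alpha\alpha'}$. Since $b>0$, this solution is unique. ∎

Lemma 2 does not by itself control the current, because the transmitted wave could favor rare spin configurations. The next lemma excludes this. Call $x$ *bad* if some spin within distance $\rho$ of it has $|{\bf s}-\hat z|>\varepsilon$, and let $\chi_x$ be the indicator of this event.

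**Lemma 4.** *In every layer, $\|\chi\Psi_n\|\le Ta_n$. Consequently $\|W\Psi_n\|\le C\varepsilon a_n$.*

*Proof.* Let $\Lambda$ be the ball of radius $2\rho$ about $x$. Let $\Psi'$ be the wave obtained by setting the spins in $\Lambda$ equal to $\hat z$, and let $R'$ be the corresponding resolvent. The identities

$$\Psi=\Psi'-RW_\Lambda\Psi',\qquad\Psi'=\Psi+R'W_\Lambda\Psi$$

show that the restrictions of $\Psi$ and $\Psi'$ to $\Lambda$ have comparable norms. Since $\Psi'$ does not depend on the spins in $\Lambda$, Lemma 2 gives

$$\langle\chi_x|\Psi(x)|^2\rangle\le C\rho^3e^{-c\rho^2}\sum_{y\in\Lambda}\langle|\Psi(y)|^2\rangle.$$

Sum over $x$ in layer $n$ and use $a_{n'}\le C^{|n-n'|}a_n$. The result is at most $e^{C\rho-c\rho^2}a_n^2\le T^2a_n^2$. ∎

We next show that interference cannot cancel the wave scattered by a fluctuating spin. The device of eliminating all sites but one and averaging over the remaining variable is familiar from localization theory [16].

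**Lemma 5.** *For all $T>0$, all sites $x,y$ and both $\sigma$,*

$$\langle|\Psi^\sigma(y)|^2\rangle\ge c\min(T,1)^2\,\big\langle|R^\sigma(y,x)|^2\,|\Psi(x)|^2\big\rangle. \tag{14}$$

*Proof.* Fix all spins except ${\bf s}={\bf s}_x$, and consider one column of $\Psi$. Block elimination gives

$$R(x,x)=X\equiv(Q-\Delta\boldsymbol\sigma\!\cdot{\bf s})^{-1},\quad\Psi(x)=X\phi,\quad R^\sigma(y,x)=vX,\quad\Psi^\sigma(y)=\psi_0+vX\phi.$$

The $2\times2$ matrix $Q$, the column $\phi$, the row $v$ and the number $\psi_0$ are independent of $\bf s$. The Schur complement $X^{-1}$ is bounded and has Hermitian part at least $\gamma$ for every $\bf s$. Thus $\|Q\|_{\rm op}\le C$ and ${\rm Re}\,Q\ge\gamma+\Delta$.

For nonzero $v$ and $\phi$, the function $vX\phi$ is not constant on the sphere. If it were, differentiation would give $vX(\boldsymbol\sigma\!\cdot{\bf e})X\phi=0$ for two orthogonal tangent directions $\bf e$. The two spinors $(\boldsymbol\sigma\!\cdot{\bf e})X\phi$ would then be linearly dependent, so $X\phi$ would be an eigenvector of $\boldsymbol\sigma\!\cdot{\bf s}$ with eigenvalue $\pm1$. This implies $X\phi=(Q\mp\Delta)^{-1}\phi$. Each of these two fixed spinors has the required eigenvalue for only one $\bf s$, which is a contradiction.

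By compactness, the oscillation of $vX\phi$ is therefore at least $c|v||\phi|$. Now $\det X^{-1}$ and the adjugate of $X^{-1}$ are affine in $\bf s$ on the sphere, and $|\det X^{-1}|\asymp1$. Hence

$$g({\bf s})=(\psi_0+vX\phi)\det X^{-1}$$

is affine, with $\sup|g|\ge c|v||\phi|$.

The conditional density of $\bf s$ is proportional to $e^{{\bf h}\cdot{\bf s}/T}$, with $|{\bf h}|\le b+6K$. Put $\kappa=|{\bf h}|/T$. The covariance matrix of $\bf s$ has eigenvalues $\kappa^{-2}-\sinh^{-2}\kappa$ and $(\coth\kappa-\kappa^{-1})/\kappa$, both at least $c(1+\kappa)^{-2}$. So the conditional mean of $|g|^2$ is at least $c\min(T,1)^2\sup|g|^2$. Since $X$ is bounded, summing over columns and averaging over the other spins gives (14). ∎

We can now show that, however many collisions have occurred, the wave approaching the exit consists almost entirely of the slowest decaying modes.

**Lemma 6.** *Put $r(Z)=\|MZ\|/\|Z\|$. If $N\ge6\rho$, then $r(\Psi_{N-3\ell})\ge\mu-1/\ell$.*

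*Proof.* Let $n_0=N-3\rho$, $j=\ell^2$, $x=({\bf r},n_0)$ and $y=({\bf r},n_0+j)$. Let $\varphi$ be the $(x,\uparrow)$ column of the resolvent of the ordered crystal with infinitely many layers, restricted to the film. By the count of modes,

$$\varphi(y)=\frac1{L^2}\sum_k\frac{\mu_\uparrow(k)^j}{t(\mu_\uparrow^{-1}-\mu_\uparrow)}\ge\frac{c\mu^j}{j}.$$

Also $|\varphi_n|\le C\mu^{|n-n_0|}$. The expansion in the hopping converges because $\gamma>0$, and shows that $\varphi$ decays exponentially with the distance from $x$.

We have $\mathcal A\varphi=\delta_{x\uparrow}+W\varphi+O(\mu^\rho)$, where the last term comes from the surfaces. If $x$ is not bad, Lemma 1 gives

$$|R_{\uparrow\uparrow}(y,x)-\varphi(y)|\le C\varepsilon j\mu^j+Ce^{-c\rho}=o(\mu^j/j).$$

Insert this in (14), sum over $\bf r$ and use Lemma 4. We obtain

$$a_{n_0+j}\ge cTj^{-1}\mu^ja_{n_0}\ge T^2\mu^ja_{n_0}.$$

Hence at least one layer $n_1\in[n_0,n_0+j)$ satisfies

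$$a_{n_1+1}/a_{n_1}\ge\mu T^{2/j}\ge\mu-2\ell^{-3/2}. \tag{15}$$

For any $n\le N-\ell$, solve the wave equation on the layers beyond $n$ using their ordered resolvent. Lemmas 1 and 4 and Eq. (7) give, in the norm $\|\cdot\|$,

$$\Psi_{n+1}=\beta_{n+1}\Psi_n-\sum_{n'>n}R^0_{n+1,n'}W\Psi_{n'}=M\Psi_n+O(\varepsilon a_n).$$

The Cauchy–Schwarz inequality gives $r(MZ)\ge r(Z)$. Since $M\ge c$, it follows that

$$a_{n+1}/a_n=r(\Psi_n)+O(\varepsilon),\qquad r(\Psi_{n+1})\ge r(\Psi_n)-C\varepsilon.$$

At most $3\rho$ steps lead from $n_1$ to $N-3\ell$, and $\rho\varepsilon=o(1/\ell)$. Together with (15), this proves the lemma. ∎

## III. Analytical results

Put $z_1=\mu_\downarrow(k)/\mu$ and $z_2=\mu_\downarrow(k)\mu$. With $\alpha_{1,2}$ from (8) and $\omega,\zeta$ from (13), define

$$A=4\Delta^2\!\int\!\frac{d^2k}{(2\pi)^2}\,\frac{\Gamma(k)}{\Gamma(0)}\,\frac{\mu_\downarrow(k)^2}{|t+\mu_\downarrow(k)\Sigma(k)|^2}\,\frac{1-\zeta}{\omega}\sum_{\nu,\nu'=1}^2\frac{\bar\alpha_\nu\alpha_{\nu'}\,(1-\zeta z_\nu z_{\nu'})}{(1-z_\nu z_{\nu'})(1-\zeta z_\nu)(1-\zeta z_{\nu'})}. \tag{16}$$

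**Theorem 1.** *Under the assumptions (3), $A>0$, and*

$$\sup_{N\ge1}\left|\frac{1-P}{1-P^0+AT}-1\right|\longrightarrow0 \tag{17}$$

*as $T\to0$ and $L\to\infty$, with no relation required between $T$ and $L$.*

*Proof.* It suffices to treat sequences $(T,L,N)$ along which $N$ is either bounded or tends to infinity.

If $N$ is bounded, the ordered transmissions are $\asymp L^2$. By the resolvent identity and Lemma 4, $\Psi_N$ differs from its ordered value by $O(\varepsilon L)$. Hence $P-P^0\to0$ while $1-P^0\ge c$, and (17) follows. From now on $N\to\infty$.

*Step 1: a reference wave.* Call the film *thin* if $N<6\rho$, and then put $m=0$. Otherwise call it *thick* and put $m=N-3\ell$. In both cases $w=N-m$ tends to infinity and $w\le6\rho$.

Let $\tilde\Psi$ and $\tilde R$ be the wave and the resolvent when the spins in layers $n>m$ are set equal to $\hat z$. They depend only on the spins in layers $n\le m$, and

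$$\tilde\Psi-\Psi=\tilde R\,W_{>m}\Psi. \tag{18}$$

Let $\tilde a=\|\tilde\Psi_N\|$, and let $\pi_{k\sigma}$ be the fraction of $\tilde a^2$ carried by the mode $(k,\sigma)$. We claim that

$$\sum_{k,\sigma}\pi_{k\sigma}\Big(\frac{\mu}{\mu_\sigma(k)}\Big)^{2w}\le Cw,\qquad a_n\le C\sqrt w\,\mu^{n-N}\tilde a\quad(m<n\le N). \tag{19}$$

For a thin film, $\pi_{k\sigma}\tilde a^2\asymp\Gamma(k)\mu_\sigma(k)^{2N}$. The count of modes gives $\tilde a^2\ge cL^2\mu^{2N}/N$, while $a_n\le CL\mu^n$. This proves (19).

For a thick film, (18) and Lemmas 1 and 4 give $\|\tilde\Psi_m-\Psi_m\|\le C\varepsilon a_m$. Lemma 6 then gives $r(\tilde\Psi_m)\ge\mu-2/\ell$. By (7) and $r(MZ)\ge r(Z)$,

$$\tilde a\asymp\|M^w\tilde\Psi_m\|\ge(\mu-2/\ell)^{3\ell}\|\tilde\Psi_m\|\ge c\mu^wa_m. \tag{20}$$

Now (19) follows from (7) and Lemma 1.

Hölder's inequality applied to (19) yields

$$\sum_{k,\sigma}\pi_{k\sigma}(\mu/\mu_\sigma)^{2i}\le(Cw)^{i/w},\qquad\|\tilde\Psi_{N-i}\|\le C\mu^{-i}(Cw)^{i/(2w)}\tilde a\qquad(0\le i<w). \tag{21}$$

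Since $(Cw)^{1/w}\to1$, the case $i=1$ shows that $\pi$ concentrates at $(0,\uparrow)$. Equations (18) and (19) also give

$$\|\Psi_n-\tilde\Psi_n\|\le C\varepsilon w^{3/2}\mu^{n-N}\tilde a\qquad(n>m). \tag{22}$$

Since $\varepsilon w^{3/2}\to0$, we conclude that

$$\mathcal T_\uparrow=[1+o(1)]\,\Gamma(0)\,\tilde a^2. \tag{23}$$

*Step 2: the minority amplitude.* Solving the spin-down equation on layers $n>m$ gives the exact identity

$$\Psi_N^\downarrow-\tilde\Psi_N^\downarrow=\Delta\sum_{i<w}R^0_\downarrow(N,N-i)\,(s^+\Psi^\uparrow+u\Psi^\downarrow)_{N-i}+tR^0_\downarrow(N,m+1)(\Psi_m^\downarrow-\tilde\Psi_m^\downarrow).$$

Here $\|R^0_\downarrow(N,N-i)\|_{\rm op}\le C(\theta\mu)^i$. For a thin film the last term is absent, and we put $w'=N$. For a thick film we put $w'=2\ell$. By (19) and (20), the last term and the terms with $i\ge w'$ are then $o(T\tilde a)$.

Consider a layer $n=N-i$ with $i<w'$. Lemma 4 gives $\|u\Psi_n\|\le C\varepsilon^2a_n$. Splitting the sites according to whether $|{\bf s}-\hat z|\le\varepsilon$ gives

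$$\|s^+(\Psi_n-\tilde\Psi_n)\|\le\varepsilon\|\Psi_n-\tilde\Psi_n\|+Ta_n+T\|\tilde\Psi_n\|.$$

The second term comes from Lemma 4. The third comes from Lemma 2, which applies because layer $n$ is farther than $\ell$ from every spin on which $\tilde\Psi$ depends. By (19) and (22), these errors sum to $O(\varepsilon^2w^{3/2}\tilde a)=o(\sqrt T\,\tilde a)$. Therefore

$$\Psi_N^\downarrow=\tilde\Psi_N^\downarrow+\Phi+o(\sqrt T\,\tilde a),\qquad\Phi=\Delta\sum_{i<w'}R^0_\downarrow(N,N-i)\,s^+_{N-i}\tilde\Psi^\uparrow_{N-i}. \tag{24}$$

*Step 3: the spin-flip current.* If $Z$ depends only on the spins in layers $n\le m$, Lemma 2 gives

$$\|s^+_{N-i}Z\|\le C\sqrt T\,\|Z\|\qquad(i<w'). \tag{25}$$

By (21), the terms of $\Phi/(\sqrt T\tilde a)$ are eventually bounded in norm by a fixed convergent geometric series. We may thus truncate the sum at a fixed depth and remove the truncation after taking the limit.

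Write $\xi=\tilde\Psi_N^\uparrow$. For fixed $i$, the concentration of $\pi$ gives $\tilde\Psi^\uparrow_{N-i}=f_i\xi+o(\tilde a)$. By (9) and (25), the $i$-th term of $\Gamma^{1/2}\Phi$ equals $F_i(s^+_{N-i}\xi)+o(\sqrt T\tilde a)$, where $F_i$ is the multiplier

$$F_i(k)=\Delta\,\Gamma(k)^{1/2}\,\frac{\mu_\downarrow(k)}{t+\mu_\downarrow(k)\Sigma(k)}\,(\alpha_1z_1^i+\alpha_2z_2^i).$$

Each $F_i$ is continuous, so it can be approximated uniformly by a trigonometric polynomial. By (25), the resulting error is an arbitrarily small multiple of $\sqrt T\tilde a$. We may therefore calculate as if $F_i$ were convolution with a kernel $F_i({\bf d})$ of finite range. The squared norm of the truncated sum is then

$$\sum_{i,i',{\bf d},{\bf d}'}\overline{F_i({\bf d})}F_{i'}({\bf d}')\sum_{\bf r}\Big\langle s^-_{{\bf r-d},N-i}\,s^+_{{\bf r-d}',N-i'}\;\xi({\bf r-d}')\,\xi({\bf r-d})^\dagger\Big\rangle.$$

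Average first with the layers $n\le m$ fixed. Lemma 3 replaces the product of spins by $2TD+o(T)$, uniformly in $\bf r$ and in the fixed spins. The remaining sum over $\bf r$ equals $[1+o(1)]\tilde a^2$, because $\pi$ concentrates at $(0,\uparrow)$. Removing both truncations gives

$$\frac{\|\Gamma^{1/2}\Phi\|^2}{T\tilde a^2}\longrightarrow2\int\frac{d^2k}{(2\pi)^2}\sum_{i,i'\ge0}\overline{F_i(k)}F_{i'}(k)D(k;i,i'). \tag{26}$$

This limit is positive, because $D$ is positive definite and $F_0(0)\ne0$. Summing the geometric series in (12) gives

$$\sum_{i,i'\ge0}z^iz'^{\,i'}D(k;i,i')=\frac{(1-\zeta)(1-\zeta zz')}{\omega(1-zz')(1-\zeta z)(1-\zeta z')}.$$

Hence the limit (26) equals $\Gamma(0)A/2$.

*Step 4: the polarization.* In a thin film, $\tilde\Psi_N^\downarrow$ is nonzero only in columns with incoming spin down, and $\Phi$ only in columns with incoming spin up. Their currents therefore add, and $\tilde\Psi$ is the wave of the ordered film. In a thick film, $\|\tilde\Psi_N^\downarrow\|\le C\theta^w\tilde a=o(T\tilde a)$, and $1-P^0=o(T)$ by (10). In both cases, (23), (24) and (26) give

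$$2\mathcal T_\downarrow/\mathcal T_\uparrow=[1+o(1)]\,(1-P^0+AT).$$

This ratio tends to zero, so it equals $[1+o(1)](1-P)$. ∎

When every transverse channel of the leads is open, perfect filtering is excluded at all temperatures.

**Theorem 2.** *Suppose in addition that $\Gamma(k)>0$ throughout the Brillouin zone. Then $|P|\le1-c\min(T,1)^2$ for all $T>0$, $N$ and $L$.*

*Proof.* Apply (14) with $y=x$ in layer $N$. Since $R(x,x)$ has a bounded inverse, $|R^\sigma(x,x)|\ge c$. Summing over the layer gives $\|\Psi_N^\sigma\|^2\ge c\min(T,1)^2a_N^2$ for both spins. The claim follows from (4), because $\Gamma\asymp1$. ∎

Theorem 1 determines the useful thickness of a spin filter. By (10), the two contributions to $1-P$ cross over at

$$N_*\simeq\frac{\ln(1/T)}{2\ln(1/\theta)}. \tag{27}$$

For any fixed $\eta>0$, all films with $N\ge(1+\eta)N_*$ have $P=1-AT+o(T)$, however thick they are. A mean-field barrier, in which $\Delta$ is replaced by $\Delta\langle s^z\rangle$, predicts instead that $1-P$ keeps falling exponentially. Equation (24) shows what it misses: the minority current is regenerated by spin flips within about $1/\ln(1/\theta)$ layers of the exit.

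The effect of correlations is clearest if the loss is compared with the magnetization deficit of the exit layer, $\bar u=1-\langle s^z\rangle$. Lemmas 2 and 3 give

$$\bar u=T\int\frac{d^2k}{(2\pi)^2}\frac{1-\zeta}{\omega}+o(T).$$

Take $\Sigma$ independent of $k$ and of order $t$, and let $t\to0$ in (16) at fixed $V=U-E$. Then $\alpha_1\to1$, $\alpha_2\to0$ and $z_1\to z=(V-\Delta)/(V+\Delta)$, so that

$$A\longrightarrow\int\frac{d^2k}{(2\pi)^2}\,\frac{1-\zeta}{\omega}\left[\frac{\Delta}{V}\,\frac{1-\zeta z^2}{(1-\zeta z)^2}\right]. \tag{28}$$

The bracket increases strictly from $\Delta/V$ at $\zeta=0$ to $1$ at $\zeta=1$. To leading order, a thick narrow-band filter therefore obeys

$$\frac{\Delta}{V}\,\bar u\le1-P\le\bar u. \tag{29}$$

The lower bound is attained exactly for independent spins, $K=0$. In this limit a molecular-field distribution thus underestimates the loss of polarization, even if it is fitted to the correct surface magnetization. The upper end corresponds to fluctuations of long wavelength, which the electron spin follows. There $P$ equals the relative magnetization, which is the behavior observed in Ref. [3] and argued for in Ref. [4].

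## IV. Concluding remarks

We have derived the low-temperature polarization of the tunnel current in the classical *s-f* model, with a relative error that vanishes uniformly in the film thickness. The derivation includes multiple scattering to all orders, and it includes the $f$-spin correlations and the multilayer geometry left out in Ref. [6]. It needs no smallness of $\Delta/t$ or $t/\gamma$. Thick films saturate at $P=1-AT+o(T)$, with $A$ given by (16).

The results concern a fixed energy below the barrier, a nonzero magnetic field and ideal interfaces. The sharp formula is a low-temperature one; near $T_c$ we obtain only the bound of Theorem 2. The linear dependence on $T$ reflects classical equipartition, so a quantitative comparison with EuS at the lowest temperatures would require quantum spins, which are not treated here.

## References

[1] L. Esaki, P. J. Stiles, and S. von Molnar, Phys. Rev. Lett. **19** (1967) 852.

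[2] J. S. Moodera, X. Hao, G. A. Gibson, and R. Meservey, Phys. Rev. Lett. **61** (1988) 637; J. S. Moodera, R. Meservey, and X. Hao, Phys. Rev. Lett. **70** (1993) 853.

[3] E. Kisker, G. Baum, A. H. Mahan, W. Raith, and K. Schröder, Phys. Rev. Lett. **36** (1976) 982.

[4] D. M. Edwards, J. Phys. C **16** (1983) L327.

[5] M. Takahashi, Phys. Rev. B **56** (1997) 7389.

[6] A. Saffarzadeh, *Spin-polarized tunneling through a thin-film*, arXiv:cond-mat/0112431.

[7] A. Saffarzadeh, Eur. Phys. J. B **24** (2001) 149.

[8] A. Saffarzadeh, arXiv:cond-mat/0305713; arXiv:cond-mat/0310345.

[9] N. Sandschneider and W. Nolting, arXiv:0708.2881.

[10] P. V. Lukashev *et al.*, Phys. Rev. B **85** (2012) 224414; N. Jutong *et al.*, Phys. Rev. B **86** (2012) 205310.

[11] R. Metzke and W. Nolting, Phys. Rev. B **58** (1998) 8579.

[12] V. Freilikher, M. Pustilnik, and I. Yurkevich, arXiv:cond-mat/9502115.

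[13] E. Kosygina, T. S. Mountford, and M. P. W. Zerner, arXiv:0903.4928.

[14] C. Caroli, R. Combescot, P. Nozières, and D. Saint-James, J. Phys. C **4** (1971) 916; D. S. Fisher and P. A. Lee, Phys. Rev. B **23** (1981) 6851.

[15] M. Aizenman and B. Simon, Commun. Math. Phys. **77** (1980) 137.

[16] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157** (1993) 245.
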